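\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb,tikz-cd}
\hideLIPIcs

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Opfib}{\mathsf{Opfib}}
\newcommand{\IOp}{\mathsf{IOpfib}}
\newcommand{\ICat}{\mathsf{ICat}_{\mathrm{str}}}
\newcommand{\DProf}{\mathsf{DProf}}
\newcommand{\DTSFib}{\mathsf{D2SFib}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\title{Dependent 2-sided fibrations, untwisted}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
  Dependent 2-sided fibrations (D2SFibs) were introduced by Chu and North to interpret the twisting operation of their directed type theory.
  Their central result about these structures is a straightening-unstraightening theorem: a fibred equivalence between D2SFibs and dependent profunctors.
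  In this paper, we give a short proof of that theorem in which no straightening functor is constructed.
  Reversing the arrows in the fibres of a D2SFib gives an ordinary split opfibration, and this operation is fully faithful.
  It turns unstraightening into the ordinary Grothendieck construction, so unstraightening is an equivalence by cancellation.
  The argument uses no 2-categorical machinery.
\end{abstract}

\section{Introduction}

A classical theorem of Grothendieck \cite{sga1} identifies functors $X\to\Cat$ with split opfibrations over $X$.
Street \cite{street74,street80} later introduced \emph{2-sided fibrations}, which play the same role for functors $A\times B^\op\to\Cat$.
In type theory, however, the second variable of a family usually depends on the first.
This led Chu and North \cite{chu-north} to let $B$ be a functor $A\to\Cat$, and to define \emph{dependent 2-sided fibrations (D2SFibs)}.
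They prove that D2SFibs correspond to functors $A\ltimes B^\op\to\Cat$, where $\ltimes$ is the Grothendieck construction and the opposite is taken pointwise \cite[Proposition 28]{chu-north}.

In this paper, we give a simpler proof of their theorem, in its full fibred form.
It rests on three observations.

\begin{enumerate}
  \item \emph{D2SFibs as indexed opfibrations}.
    Up to opposites, a D2SFib is a natural family of split opfibrations whose specified arrows form a subfunctor.

  \item \emph{Untwisting is fully faithful}.
    Applying $A\ltimes-$ to this family and its subfunctor gives a single split opfibration over $A\ltimes B^\op$, and does so fully faithfully.

  \item \emph{Cancellation}.
    Unstraightening followed by untwisting is, up to an opposite and a change of brackets, the ordinary Grothendieck construction.
    The composite is an equivalence and its second factor is fully faithful, so its first factor is an equivalence.
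\end{enumerate}

Thus we never define an inverse, a unit or a counit, and we never prove that the two kinds of transport in a D2SFib commute on arrows.
Grothendieck's theorem is used only over the two fixed bases $A$ and $A\ltimes B^\op$.

\subparagraph*{Outline and main contributions.}
\begin{itemize}
  \item Section \ref{sec:review} recalls split opfibrations and the definitions of Chu and North.
  \item Section \ref{sec:main} contains the new proof.
  \item Section \ref{sec:applications} recovers the explicit straightening, and the relation between arrow categories and twisted arrow categories.
  \item Section \ref{sec:future} discusses possible extensions.
  \item Appendix \ref{sec:groth} includes the textbook proof of Grothendieck's theorem, for completeness.
\end{itemize}

\subparagraph*{Related work.}
The original proof \cite[Appendix B]{chu-north} is direct.
It establishes an interchange lemma for transport, uses it to build a straightening functor, and then constructs comparison functors in both directions and checks that they preserve composition.
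We use none of these steps.

The closest earlier result is the indexed Grothendieck construction of Caviglia \& Mesiti \cite[Theorem 4.7]{caviglia-mesiti}, which identifies functors $A\ltimes B\to\Cat$ with split opfibrations over $B$ in the 2-category $[A,\Cat]$.
Our Proposition \ref{prop:sigma} is their equivalence in elementary terms, so their theorem and our Lemma \ref{lem:twist} together give another route to the result of Chu and North.
Their proof presents $A\ltimes B$ as an oplax colimit, shows that Grothendieck's equivalence is pseudonatural in the base, and reassembles the resulting opfibrations.
The cancellation argument replaces all three steps.
Table \ref{table:work} compares the approaches.

\begin{table}[h]
  \centering
  \begin{tabular}{|l|p{8.6cm}|}
    \hline
    Works & Reason for the equivalence \\ \hline
    Chu \& North \cite{chu-north} & Interchange lemma, explicit inverse, unit and counit \\ \hline
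    Caviglia \& Mesiti \cite{caviglia-mesiti} & Oplax colimit, Grothendieck's theorem over a varying base, reassembly \\ \hline
    This paper & Cancellation of a fully faithful functor against Grothendieck's theorem over a fixed base \\ \hline
  \end{tabular}
  \caption{Comparison of the proofs.}
  \label{table:work}
\end{table}

Our ingredients also have precedents.
The first half of Lemma \ref{lem:untwist} is a split form of one direction of B\'enabou's criterion for fibrations over a total category; see Streicher \cite[Section 4]{streicher} and Hermida \cite{hermida}.
We do not need the other direction.
For constant $B$, the view of 2-sided fibrations as internal (op)fibrations goes back to Bourn \& Penon \cite{bourn-penon}, and Haugseng et al.\ \cite{hhln} study them for $\infty$-categories by dualizing one variable.
The change of brackets expresses the strong $\Sigma$-types of the category model \cite{licata-harper,north}.
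Our contribution is the argument that combines these ideas, which we have not found in the literature.

\section{Opfibrations and dependent 2-sided fibrations}\label{sec:review}

Throughout, $\Cat$ is the ordinary category of small categories, and functors and natural transformations are strict.
Base and total categories of (op)fibrations are small.

\subsection{Split opfibrations}

\begin{definition}[Split opfibrations]
  Let $p:Z\to X$ be a functor.
  An arrow $s:z\to z'$ is \emph{opcartesian} if, whenever $f:z\to z''$ and $pf=\xi\circ ps$, there is a unique $g$ over $\xi$ with $f=g\circ s$.
  A \emph{splitting} of $p$ is a subcategory of $Z$ that contains all identities, consists of opcartesian arrows, and contains exactly one lift with domain $z$ of each $\xi:pz\to x$.
  Its arrows are called \emph{specified}.

  A \emph{split opfibration} is a functor $p$ with a splitting, and a \emph{split fibration} is a functor $p$ with a splitting of $p^\op$.
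  We write $\Opfib(X)$ for the category of split opfibrations over $X$ and functors over $X$ that preserve specified arrows.
\end{definition}

The specified lifts $s_\xi:z\to\xi_!z$ of $\xi:x\to x'$ give a \emph{transport} functor $\xi_!:Z_x\to Z_{x'}$ between fibres, determined by $\xi_!(v)\circ s_\xi=s_\xi\circ v$.

\begin{notation}
  Let $E:X\to\Cat$.
  The category $X\ltimes E$ has objects $(x,e)$ with $e\in E(x)$.
  Its arrows $(x,e)\to(x',e')$ are pairs $(\xi,v)$ with $\xi:x\to x'$ and $v:E(\xi)e\to e'$, and
  \begin{equation}\label{eq:comp}
    (\xi',v')\circ(\xi,v)=(\xi'\xi,\;v'\circ E(\xi')v).
  \end{equation}
  The arrows $(\xi,\id)$ split the projection $\pi:X\ltimes E\to X$, with fibres $E(x)$ and transport $E(\xi)$.
  A natural transformation $h:E\to E'$ gives the functor $X\ltimes h:(\xi,v)\mapsto(\xi,hv)$.
  We write $E^\op$ and $h^\op:E^\op\to E'^\op$ for postcomposition with the involution $\op:\Cat\to\Cat$.
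\end{notation}

\begin{proposition}[Grothendieck; see {\cite[Section 1.10]{jacobs}} or Appendix \ref{sec:groth}]\label{prop:groth}
  For every category $X$, the functor $X\ltimes-:[X,\Cat]\to\Opfib(X)$ is an equivalence.
\end{proposition}

\subsection{Dependent profunctors and D2SFibs}

The next three definitions are those of \cite[Sections 2 and 3]{chu-north}.
Fix a functor $B:A\to\Cat$.

\begin{definition}[$\Sigma$-types]
  For $D:A\ltimes B\to\Cat$, the functor $\Sigma_BD:A\to\Cat$ sends $a$ to $B(a)\ltimes D(a,-)$.
  An arrow $\alpha$ acts by
  \[ (b,c)\mapsto(B(\alpha)b,\,D(\alpha,\id)c),\qquad(\beta,\theta)\mapsto(B(\alpha)\beta,\,D(\alpha,\id)\theta). \]
  The first components give a natural transformation $\pr:\Sigma_BD\to B$, and a natural transformation $D\to D'$ acts on the second components.
\end{definition}

\begin{definition}[Unstraightening]\label{def:unstr}
  A \emph{dependent profunctor} is a functor $D:A\ltimes B^\op\to\Cat$.
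  Its \emph{unstraightening} is
  \[ \Phi D:=A\ltimes\pr^\op\;:\;A\ltimes(\Sigma_{B^\op}D^\op)^\op\longrightarrow A\ltimes B. \]
\end{definition}

Unfolded, the total category of $\Phi D$ has objects $(a,b,c)$ with $c\in D(a,b)$.
Its arrows are triples $(\alpha,\beta,\theta)$, where $(\alpha,\beta)$ is in $A\ltimes B$ and $\theta:D(\alpha,\id)c\to D(\id,\beta)c'$.
The composite $(\alpha',\beta',\theta')\circ(\alpha,\beta,\theta)$ has third component
\begin{equation}\label{eq:triple}
  D(\id,B(\alpha')\beta)\theta'\circ D(\alpha',\id)\theta.
\end{equation}

\begin{definition}[D2SFibs]\label{def:d2sfib}
  A (split) \emph{D2SFib} from $A$ to $B$ is a functor $q:C\to A\ltimes B$, together with a splitting of $p:=\pi q$ and a split fibration structure on each restriction $q_a:C_a\to B(a)$, subject to two conditions.
  \begin{enumerate}
    \item[(a)] The functor $q$ is a morphism from $p$ to $\pi$ in $\Opfib(A)$.
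    \item[(b)] For $\alpha:a\to a'$, $e\in C_a$ and $\beta:b\to q_ae$, the canonical arrow $\alpha_!\beta^*e\to(B(\alpha)\beta)^*\alpha_!e$ is an identity.
  \end{enumerate}
  Here $\beta^*e\to e$ is the specified cartesian lift of $\beta$.
  The morphisms of $\DTSFib(A,B)$ are the functors over $A\ltimes B$ that preserve both kinds of specified arrows.
\end{definition}

The canonical arrow in (b) is the factorization of $\alpha_!(\beta^*e\to e)$ through the specified lift of $B(\alpha)\beta$.
Hence (b) says exactly that \emph{$\alpha_!$ preserves specified cartesian arrows}.

\begin{notation}
  The category $\ICat$ has objects $(A,B)$.
  A morphism $(F,G):(A',B')\to(A,B)$ consists of a functor $F:A'\to A$ and a natural transformation $G:B'\to BF$, and induces $F\ltimes G:(\alpha,\beta)\mapsto(F\alpha,G\beta)$.
  Two fibred categories lie over $\ICat$.
  The first, $\DProf$, has fibres $[A\ltimes B^\op,\Cat]$ and reindexes by precomposition with $F\ltimes G^\op$.
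  The second, $\DTSFib$, has fibres $\DTSFib(A,B)$ and reindexes by pullback along $F\ltimes G$.
  In the pullback, the specified opcartesian (resp.\ cartesian) arrows are those over some $(\alpha,\id)$ (resp.\ $(\id,\beta)$) whose image in $C$ is a specified arrow of that kind.
\end{notation}

\section{Straightening by cancellation}\label{sec:main}

\subsection{Indexed opfibrations}

We first treat the covariant situation, in which no opposites occur.

\begin{definition}[Indexed opfibrations]
  An object $(E,t,R)$ of $\IOp(B)$ consists of a functor $E:A\to\Cat$, a natural transformation $t:E\to B$, and a subfunctor $R\subseteq E$ such that each $R(a)$ is a splitting of $t_a$.
  A morphism to $(E',t',R')$ is a natural transformation $h:E\to E'$ with $t'h=t$ and $h(R)\subseteq R'$.
\end{definition}

\begin{lemma}\label{lem:untwist}
  Sending $(E,t,R)$ to $A\ltimes t:A\ltimes E\to A\ltimes B$, with splitting $A\ltimes R$, and $h$ to $A\ltimes h$ defines a fully faithful functor $T:\IOp(B)\to\Opfib(A\ltimes B)$.
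\end{lemma}
\begin{proof}
  Since $R$ is a subfunctor, $A\ltimes R$ is a subcategory, and it contains all identities.
  The lifts of $(\alpha,\beta)$ with domain $(a,e)$ are the pairs $(\alpha,f)$ where $f$ is a lift of $\beta$ with domain $E(\alpha)e$.
  So exactly one of them lies in $A\ltimes R$.
  This one is opcartesian: by \eqref{eq:comp}, a factorization of $(\alpha'\alpha,g)$ through $(\alpha,f)$ over $(\alpha',\beta')$ is a factorization of $g$ through $E(\alpha')f$ over $\beta'$, and $E(\alpha')f$ is opcartesian because it lies in $R$.

  Now let $k:T(E,t,R)\to T(E',t',R')$ be a morphism.
  It preserves the arrows $(\alpha,\id)$, as these are the specified lifts of the arrows $(\alpha,\id)$ of $A\ltimes B$.
  By Proposition \ref{prop:groth}, $k=A\ltimes h$ for a unique natural transformation $h$.
  Finally, $A\ltimes h$ lies over $A\ltimes B$ and preserves specified arrows if and only if $t'h=t$ and $h(R)\subseteq R'$.
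\end{proof}

Each $\Sigma_BD(a)=B(a)\ltimes D(a,-)$ is split over $B(a)$ by the arrows $(\beta,\id)$.
These are preserved by the action of $A$ and by natural transformations $D\to D'$, so $\Sigma_B$ takes values in $\IOp(B)$.

\begin{proposition}\label{prop:sigma}
  The functor $\Sigma_B:[A\ltimes B,\Cat]\to\IOp(B)$ is an equivalence.
\end{proposition}
\begin{proof}
  Changing brackets, $(\alpha,(\beta,\theta))\mapsto((\alpha,\beta),\theta)$, gives an isomorphism
  \[ A\ltimes\Sigma_BD\;\cong\;(A\ltimes B)\ltimes D \]
  in $\Opfib(A\ltimes B)$, natural in $D$.
  Indeed, $D(\id,\beta)D(\alpha,\id)=D(\alpha,\beta)$.
  So on both sides $\theta$ is an arrow $D(\alpha,\beta)c\to c'$, a composite has last component $\theta'\circ D(\alpha',\beta')\theta$, and the specified arrows are those with $\theta=\id$.

  By Proposition \ref{prop:groth} over $A\ltimes B$, the composite $T\Sigma_B$ is therefore an equivalence.
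  Since $T$ is fully faithful, so is $\Sigma_B$.
  Moreover, for any $M\in\IOp(B)$ we have $TM\cong T\Sigma_BD$ for some $D$, and hence $M\cong\Sigma_BD$.
\end{proof}

\subsection{D2SFibs revisited}

\begin{lemma}\label{lem:twist}
  There is an equivalence $U:\IOp(B^\op)\to\DTSFib(A,B)$ that sends $(E,t,R)$ to $A\ltimes t^\op:A\ltimes E^\op\to A\ltimes B$.
  The specified opcartesian arrows are the $(\alpha,\id)$, and the specified cartesian arrows over $a$ are those of $R(a)^\op$.
\end{lemma}
\begin{proof}
  By Proposition \ref{prop:groth} over $A$, any morphism $q:p\to\pi$ as in Definition \ref{def:d2sfib}(a) is isomorphic over $\pi$ to $A\ltimes t^\op$, for some $t:E\to B^\op$.
  For this functor, $q_a=t_a^\op$ and $\alpha_!=E(\alpha)^\op$.
  So the remaining data of a D2SFib are a splitting $R(a)$ of each $t_a$, and condition (b) says that $R$ is a subfunctor.
  Thus $U$ is well defined and essentially surjective.

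  By the same proposition, a functor $U(E,t,R)\to U(E',t',R')$ over $A\ltimes B$ that preserves the arrows $(\alpha,\id)$ is $A\ltimes h^\op$ for a unique $h$ with $t'h=t$.
  It preserves specified cartesian arrows if and only if $h(R)\subseteq R'$.
  Thus $U$, defined on morphisms by $h\mapsto A\ltimes h^\op$, is fully faithful.
\end{proof}

\subsection{The equivalence}

\begin{theorem}[Straightening-unstraightening for D2SFibs, {\cite[Proposition 28]{chu-north}}]\label{thm:main}
  Unstraightening extends to a fibred equivalence $\Phi:\DProf\to\DTSFib$ over $\ICat$.
\end{theorem}
\begin{proof}
  Over $(A,B)$, Definition \ref{def:unstr} says that $\Phi$ is the top row of the following diagram.
  \[
    \begin{tikzcd}[column sep=2.2em]
      {[A\ltimes B^\op,\Cat]} \arrow[r,"(-)^\op"] &
      {[A\ltimes B^\op,\Cat]} \arrow[r,"\Sigma_{B^\op}"] \arrow[dr,"\simeq"'] &
      \IOp(B^\op) \arrow[r,"U"] \arrow[d,"T"] &
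      \DTSFib(A,B) \\
      & & \Opfib(A\ltimes B^\op) &
    \end{tikzcd}
  \]
  The first functor is an involution, and the other two are equivalences by Proposition \ref{prop:sigma} and Lemma \ref{lem:twist}.
  So $\Phi$ is an equivalence on each fibre.
  Note that the specified arrows of $\Phi D$ are the $(\alpha,\id,\id)$ and the $(\id,\beta,\id)$, and that a morphism $D\to D'$ acts on third components.

  Now let $(F,G):(A',B')\to(A,B)$ and put $D':=D\circ(F\ltimes G^\op)$.
  An object of $\Phi D'$ over $(a,b)$ is an object of $D(Fa,Gb)$, that is, an object of $\Phi D$ over $(Fa,Gb)$.
  An arrow of $\Phi D'$ over $(\alpha,\beta)$ is an arrow $\theta:D(F\alpha,\id)c\to D(\id,G\beta)c'$, that is, an arrow of $\Phi D$ over $(F\alpha,G\beta)$.
  Composites agree by \eqref{eq:triple} and naturality of $G$, and the specified arrows agree too.
  Hence $(\alpha,\beta,\theta)\mapsto(F\alpha,G\beta,\theta)$ exhibits $\Phi D'$ as the pullback of $\Phi D$.
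  These functors leave $\theta$ unchanged, so they are natural in $D$ and respect identities and composition in $\ICat$.

  Therefore $\Phi$ is a fibred functor.
  A fibred functor that is an equivalence on each fibre is a fibred equivalence \cite[Proposition 3.36]{vistoli}.
\end{proof}

\begin{remark}
  Every D2SFib is isomorphic to some $\Phi D$.
  So the second paragraph of the proof also shows that D2SFibs are stable under pullback, as the definition of $\DTSFib$ presupposes.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{The straightening functor}

The explicit inverse, from which the original proof starts, can now be read off.

\begin{corollary}
  For a D2SFib $q$, its fibres $C_{(a,b)}$ and the functors $\beta^*\alpha_!$ form a dependent profunctor whose unstraightening is isomorphic to $q$.
  In particular, $\alpha_!\beta^*=(B(\alpha)\beta)^*\alpha_!$ on both objects and arrows of the fibres.
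\end{corollary}
\begin{proof}
  By Theorem \ref{thm:main} we may assume that $q=\Phi D$.
  The fibres are then the $D(a,b)$, and \eqref{eq:triple} gives $\alpha_!=D(\alpha,\id)$ and $\beta^*=D(\id,\beta)$ on them.
  The equation is functoriality of $D$.
\end{proof}

\subsection{Untwisting}

\begin{corollary}
  There is an equivalence $\DTSFib(A,B)\simeq\Opfib(A\ltimes B^\op)$ under which $A\ltimes t^\op$ corresponds to $A\ltimes t$, for each $(E,t,R)\in\IOp(B^\op)$.
\end{corollary}
\begin{proof}
  Since $\Sigma_{B^\op}$ and $T\Sigma_{B^\op}$ are equivalences, so is $T$.
  Compose it with an inverse of $U$.
\end{proof}

\begin{example}
  Let $B$ be constant at $A$, let $E(a)$ be the opposite of the slice $A/a$, and let $t_a^\op:A/a\to A$ be the domain functor.
  Then $A\ltimes E^\op$ is the arrow category of $A$, a D2SFib over $A\times A$.
  The corresponding opfibration $A\ltimes E$ over $A\times A^\op$ is the twisted arrow category.
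\end{example}

\section{Conclusion and future work}\label{sec:future}

We have derived straightening-unstraightening for D2SFibs from its one-sided counterpart by cancelling a fully faithful functor.
Condition (b) enters only as the statement that the specified arrows form a subfunctor.

Like Chu and North's theorem, our proof concerns split structures.
It would be interesting to adapt it to cloven D2SFibs and to higher categories, where avoiding an explicit inverse should save more work.
There one would need a weaker form of fibrewise opposite, such as that of Barwick et al.\ \cite{bgn}.

\appendix

\section{Straightening and unstraightening for opfibrations}\label{sec:groth}

\begin{proof}[Proof of Proposition \ref{prop:groth}]
  Let $Z\to X$ be a split opfibration.
  As the specified arrows form a subcategory, $E(x):=Z_x$ and $E(\xi):=\xi_!$ define a functor $E:X\to\Cat$.
  Every arrow over $\xi$ is uniquely $v\circ s_\xi$ with $v$ in a fibre, so $(\xi,v)\mapsto v\circ s_\xi$ is a bijection from the arrows of $X\ltimes E$ to those of $Z$.
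  It matches the identities and the specified arrows, and it preserves composition because $v'\,s_{\xi'}\,v\,s_\xi=v'\,\xi'_!(v)\,s_{\xi'\xi}$.
  This proves essential surjectivity.

  Let $k:X\ltimes E\to X\ltimes E'$ be a morphism in $\Opfib(X)$, and let $h_x$ be its restriction to the fibre over $x$.
  Since $k$ preserves the arrows $(\xi,\id)$, the family $h$ is natural on objects, and $k(\xi,v)=k\big((\id,v)\circ(\xi,\id)\big)=(\xi,hv)$.
  Applying $k$ to $(\xi,\id)\circ(\id,v)=(\xi,E(\xi)v)$ gives $E'(\xi)hv=hE(\xi)v$, so $h$ is natural on arrows.
  Hence $k=X\ltimes h$, and restriction to the fibres shows that $h$ is unique.
\end{proof}

\end{document}
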